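\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assump}{Assumption}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\Sal{\mathcal{S}al}
\def\a{\alpha}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[Counting wall crossings]
{Counting wall crossings: A simplicial realization of the higher
complements of Coxeter arrangements and oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

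\begin{abstract}
We show that the sequences of chambers which cross every wall fewer
than $k$ times form a simplicial model for the $k$--th complement of
an arrangement. For finite Coxeter groups this is a conjecture of
Fiedorowicz. We prove it for all Coxeter groups of finite rank and for
all complexes of oriented matroids, realizable or not. The models
carry circle actions. As a consequence the Rees algebra of the
Varchenko--Gelfand filtration of any oriented matroid is an
equivariant cohomology ring, and any oriented matroid has a locally
trivial Milnor fibration with monodromy of finite order.
\end{abstract}

\maketitle

\section*{Introduction}

One of the standard combinatorial models for $k$--fold loop spaces is
due to Smith \cite{Smith}. It consists of the sequences of linear
orders on $n$ letters in which every pair of letters is interchanged
fewer than $k$ times. Kashiwabara \cite{Kash} proved that this
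simplicial set has the homotopy type of the configuration space of $n$
points in $\R^k$, and Berger \cite{Bcell,Bmodels} proved that for
varying $n$ one obtains an $E_k$ operad.

A linear order is a chamber of the braid arrangement and an
interchange is the crossing of a wall. Thus both sides of this
equivalence make sense for any arrangement of hyperplanes $H$ in a
real vector space $V$. The configuration space becomes the $k$--th
complement $V^k\setminus\bigcup_H H^k$. Fiedorowicz conjectured that
the equivalence holds for the reflection arrangement of every finite
Coxeter group; the conjecture is stated in Berger's lecture
\cite{Btalk}. Besides the symmetric groups, the case $k=2$ was
essentially known from Dobrinskaya's work on Artin monoids \cite{Dob}.

We prove the conjecture for all $k$. It turns out that the group need
not be finite, that there need not be a group, and that the walls need
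not be linear. For every complex of oriented matroids in the sense of
\cite{BCK}, the $k$--th Smith stage has the homotopy type of the
$k$--th Salvetti complex (Theorem \ref{mainthm}). For an actual
arrangement, an equivalence with the $k$--th complement is given by
taking the first $k$ moments of a step function (Theorem
\ref{momentthm}). For a Coxeter group of finite rank this equivalence
is equivariant (Theorem \ref{coxthm}).

The method is Berger's decomposition into contractible pieces indexed
by the complete graph poset. In the linear case we follow the argument
for configuration spaces closely, see \cite{Bcell,Bmodels} and also
\cite{BFSV}. What has to be observed is that it makes no use of the
operad structure. It does use straight line homotopies, and these do
not exist for a non--realizable oriented matroid. We replace them by a
tower of maps of posets whose fibers are again complexes of oriented
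matroids.

The simplicial models have a symmetry which is not visible on the
Salvetti complexes, since a step function can be rotated. For a linear
arrangement, the circle actions on the second and third complements
are responsible for the Milnor fibration and for the topological
interpretation \cite{Moseley,DPW} of the Varchenko--Gelfand filtration
\cite{VG}. For general oriented matroids there were discrete
substitutes, namely the $\Z/4$ action of Delucchi and Falk \cite{DF}
and the quasi--fibration of posets of M\"ucksch and Yoshinaga
\cite{MY}. We obtain actual circle actions, and with them both
constructions, without any assumption of realizability (Theorems
\ref{reesthm} and \ref{milnorthm}).

We proceed as follows. The first section collects the definitions and
the homotopical tools. The second introduces the Smith filtration and
compares it with a poset of weighted chambers. The third identifies
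the homotopy type of this poset. In the fourth section we turn to
linear arrangements, write down the explicit equivalence and deduce
the conjecture. The fifth section treats the circle actions and their
applications.

\section{Reviewing complexes of oriented matroids}

\subsection{Sign vectors}
Fix a set $E$, whose elements we call walls. For sign vectors
$X,Y\in\{+,-,0\}^E$ we write $X\leq Y$ if $X_e\in\{0,Y_e\}$ for all
$e$. The composition $X\circ Y$ has the entry $X_e$ if $X_e\neq0$ and
the entry $Y_e$ otherwise. We set $S(X,Y)=\{e: X_e=-Y_e\neq0\}$.

\begin{df}
A {\em complex of oriented matroids}, or COM, on $E$ is a non--empty
set $\cL\subset\{+,-,0\}^E$ such that for all $X,Y\in\cL$
\begin{itemize}
\item[i)] $X\circ(-Y)\in\cL$;
\item[ii)] for each $e\in S(X,Y)$ there is a $Z\in\cL$ with $Z_e=0$
and $Z_f=(X\circ Y)_f$ for all $f\notin S(X,Y)$;
\item[iii)] $X$ and $Y$ differ in only finitely many entries.
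\end{itemize}
The elements of $\cL$ without zero entries are its {\em chambers}, and
their set is denoted by $\cT$. An {\em oriented matroid} is a COM on a
finite set which contains the zero vector.
\end{df}

For finite $E$ this is the definition of \cite{BCK}. Condition iii)
lets us include infinite Coxeter groups. Every COM is closed under
composition, as $X\circ Y=X\circ(-(X\circ(-Y)))$. An oriented matroid
is closed under negation by i).

\subsection{Arrangements and Coxeter groups}
\label{arrpar}
Let $\Omega$ be a non--empty open convex subset of a finite
dimensional real vector space $V$. An {\em arrangement} in $\Omega$ is
a family $(a_e)_{e\in E}$ of non--constant affine functions whose zero
sets $H_e$ are locally finite in $\Omega$. The vectors
$\sign(x)=(\sign a_e(x))_e$ with $x\in\Omega$ form a COM. Indeed, for
i) one moves from $x$ slightly away from $y$, while for ii) and iii)
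one uses the segment from $x$ to $y$.

\begin{df}
The {\em $k$--th complement} of the arrangement is
$$M_k=\Omega^k\setminus\bigcup_{e\in E}H_e^k.$$
\end{df}

\begin{ex}
\label{coxex}
Let $W$ be a Coxeter group of finite rank and let $\Omega$ be the
interior of its Tits cone. Then $\Omega$ is convex, $W$ acts properly
on it, the reflection hyperplanes are locally finite in it, and $W$
permutes the chambers simply transitively \cite{Vinberg}. We write
$M_k(W)$ for the $k$--th complement. If $W$ is finite, then
$\Omega=V$.
\end{ex}

\subsection{Homotopical tools}
Topological statements about a poset $P$ refer to the realization
$|P|$ of its nerve $NP$. We call a map an equivalence if it induces a
homotopy equivalence. Quillen's fiber theorem \cite{Quillen} states
that an order preserving map $f:P\to Q$ is an equivalence if all the
$f^{-1}(Q_{\leq q})$ are contractible, or if all the
$f^{-1}(Q_{\geq q})$ are. We will use two standard consequences of the
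general theory.

\begin{df}
An order preserving map $f:P\to Q$ has {\em least lifts} if for all
$p\in P$ and $q\geq f(p)$ the set $\{p'\geq p: f(p')=q\}$ has a least
element.
\end{df}

\begin{lem}
\label{liftlem}
A map with least lifts and contractible fibers $f^{-1}(q)$ is an
equivalence.
\end{lem}

\begin{proof}
Sending $p$ to its least lift over $q$ is an order preserving
retraction $r$ of $f^{-1}(Q_{\leq q})$ onto $f^{-1}(q)$. Since
$p\leq r(p)$, it is a deformation retraction. Now apply the fiber
theorem.
\end{proof}

\begin{df}
A {\em $P$--labeling} of a simplicial set $Y$ is a function $c$ from
its simplices to a poset $P$ such that $Y_\a=\{\sigma:c(\sigma)\leq\a\}$
is a simplicial subset for each $\a\in P$.
\end{df}

\begin{lem}
\label{labellem}
Let $Y$ and $Y'$ be $P$--labeled, with all $Y_\a$ and $Y'_\a$
contractible. A simplicial map $Y\to Y'$ which sends each $Y_\a$ into
$Y'_\a$ is an equivalence.
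\end{lem}

\begin{proof}
Let $B(Y)$ be the bisimplicial set whose $(p,q)$--simplices consist of
a chain $\a_0\leq\dots\leq\a_q$ and a $p$--simplex of $Y_{\a_0}$. For
fixed $p$ it is the disjoint union, over the $p$--simplices $\sigma$
of $Y$, of the contractible nerves of $P_{\geq c(\sigma)}$. A
levelwise equivalence of bisimplicial sets is an equivalence on
realizations, so $B(Y)\to Y$ is an equivalence, and so is
$B(Y')\to Y'$. The map $B(Y)\to B(Y')$ is an equivalence for each
fixed $q$.
\end{proof}

\subsection{Deleting a wall}
For $e\in E$ let $\cL\setminus e$ be obtained from $\cL$ by forgetting
the entry at $e$. Let $\cL/e$ be obtained in the same way from
$\{X\in\cL:X_e=0\}$. It is immediate from the axioms that
$\cL\setminus e$ is a COM and that $\cL/e$ is a COM or empty.

\begin{lem}
\label{dellem}
The map $\cL\to\cL\setminus e$ has least lifts, and each of its fibers
has a least element.
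\end{lem}

\begin{proof}
Let $X\neq Y$ lie in the same fiber. If $X_e=0$, then $X\circ(-Y)$ is
a third element of this fiber. If $X_e=-Y_e$, then ii) provides an
element of the fiber which vanishes at $e$. So a fiber is a point or a
copy of $\{+,-,0\}$, and it has a least element.

Now let $X\in\cL$ and let $Y\in\cL$ have an image which is greater
than or equal to that of $X$. If $X_e=0$, the whole fiber through $Y$
lies above $X$. Otherwise $X\circ Y$ is the only element of this fiber
which does.
\end{proof}

For finite $E$ the next statement is contained in \cite{BCK}. It will
be our substitute for convexity.

\begin{lem}
\label{convexlem}
For any $A\in\{+,-,0\}^E$ the poset $\cL_{\geq A}=\{X\in\cL:X\geq A\}$
is empty or contractible.
\end{lem}

\begin{proof}
The operations in i) and ii) preserve every entry on which $X$ and $Y$
agree. Hence $\cL_{\geq A}$ is empty or a COM, and it suffices to show
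that a COM is contractible. For finite $E$ this follows from Lemmas
\ref{liftlem} and \ref{dellem} by deleting the walls one at a time.

In general fix $X^0\in\cL$. For a finite set $F\subset E$, the
elements of $\cL$ which agree with $X^0$ outside of $F$ form a COM on
$F$, by the same observation. By iii) every finite subset of $\cL$
lies in one of these contractible subposets.
\end{proof}

\section{The Smith filtration and the poset $\cK$}

\begin{assump}
We fix $k\geq1$ and, unless stated otherwise, a COM $\cL$ which has at
least one chamber.
\end{assump}

\subsection{Sequences of chambers}
For a sequence of chambers $\sigma=(T_0,\dots,T_p)$ let
$\var_e(\sigma)$ be the number of indices $i$ with
$e\in S(T_{i-1},T_i)$. Omitting a term does not increase this number
and repeating a term does not change it.

\begin{df}
The {\em $k$--th Smith stage} $\cE^{(k)}=\cE^{(k)}(\cL)$ is the
simplicial set whose $p$--simplices are the sequences
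$\sigma\in\cT^{p+1}$ with $\var_e(\sigma)<k$ for all $e$. Faces omit a
term and degeneracies repeat one.
\end{df}

In Example \ref{coxex} we have $\cT=W$. The stages then filter the
simplicial universal bundle $EW$, and we denote them by $E^{(k)}W$.

\subsection{Weighted chambers}

\begin{df}
Let $\cK^{(k)}$ be the set of pairs $(\mu,T)$ of a function
$\mu:E\to\{0,\dots,k-1\}$ and a chamber $T$. We order it by
\begin{equation}
\label{ordereq}
(\nu,T')\leq(\mu,T)\ \Leftrightarrow\
\forall e:\ \nu_e<\mu_e\ \text{ or }\ (\nu_e,T'_e)=(\mu_e,T_e).
\end{equation}
\end{df}

For the braid arrangement this is Berger's complete graph poset
\cite{Bmodels}. Along a chain
$(\mu^0,T_0)\leq\dots\leq(\mu^p,T_p)$ each change of sign at $e$
increases the weight of $e$. Therefore
\begin{equation}
\label{chaineq}
\var_e(T_0,\dots,T_p)\leq\mu^p_e,
\end{equation}
and forgetting the weights is a simplicial map
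$\beta:N\cK^{(k)}\to\cE^{(k)}$.

\begin{prop}
\label{betaprop}
The map $\beta$ is an equivalence.
\end{prop}

\begin{proof}
Label a chain in $\cK^{(k)}$ by its largest element. The piece
belonging to $\a=(\mu,T)$ is the nerve of $\cK^{(k)}_{\leq\a}$, which
is contractible.

Label $\sigma=(T_0,\dots,T_p)$ by $(\var(\sigma),T_p)$. By
(\ref{ordereq}), the piece belonging to $\a$ is
\begin{equation}
\label{pieceeq}
\cE_\a=\{(T_0,\dots,T_p):\var_e(T_0,\dots,T_p,T)\leq\mu_e
\text{ for all }e\}.
\end{equation}
This is a simplicial subset and it contains the vertex $T$. Appending
copies of $T$ extends its identity map to the cone on it, so it is
contractible. Applying (\ref{chaineq}) to a chain prolonged by $\a$,
we see that $\beta$ sends the first piece into the second. Lemma
\ref{labellem} finishes the proof.
\end{proof}

\section{The homotopy type of the Smith stages}

\subsection{Combinatorial complements}

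\begin{df}
Let $\cM^{(k)}=\cM^{(k)}(\cL)$ be the set of all
$X=(X^1,\dots,X^k)\in\cL^k$ such that for no $e$ all of
$X^1_e,\dots,X^k_e$ vanish, with the product order. For such an $X$ we
set
$$\lambda(X)=(\nu,X^1\circ\dots\circ X^k)\in\cK^{(k)},$$
where $\nu_e$ is the number of leading zeros of $(X^1_e,\dots,X^k_e)$.
The {\em $k$--th Salvetti poset} $\Sal^{(k)}$ is the image of
$\lambda$, with the order induced from $\cK^{(k)}$.
\end{df}

The map $\lambda$ reverses the order. Indeed, increasing $X$ can only
decrease $\nu_e$, and if $\nu_e$ stays the same then so does the first
non--zero sign.

\begin{rmk}
For an arrangement, $\cM^{(k)}$ lists the products of faces which make
up $M_k$. The poset $\Sal^{(k)}$ lists the lexicographic strata of
Bj\"orner and Ziegler \cite{BZ}, see also \cite{DS}. For $k=2$ its
elements are the pairs $X\leq T$ with $X\in\cL$ and $T\in\cT$, and
$(X,T)\leq(Y,T')$ means that $Y\leq X$ and $T=X\circ T'$. This is the
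face poset of the usual Salvetti complex \cite{Sal}.
\end{rmk}

\subsection{Contracting one coordinate at a time}
Fix $\a=(\mu,T)\in\cK^{(k)}$. By (\ref{ordereq}), a tuple $X\in\cL^k$
lies in $\cM^{(k)}$ and satisfies $\lambda(X)\leq\a$ if and only if for
every $e$
\begin{equation}
\label{stareq}
X^i_e\neq0\ \text{ for some }i\leq\mu_e,\qquad\text{or}\qquad
X^{\mu_e+1}_e=T_e.
\end{equation}

\begin{lem}
\label{towerlem}
The poset $\lambda^{-1}(\cK^{(k)}_{\leq\a})$ is contractible.
\end{lem}

\begin{proof}
For $0\leq j\leq k$ let $P_j\subset\cL^j$ consist of the tuples which
satisfy (\ref{stareq}) for all $e$ with $\mu_e<j$. Then $P_0$ is a
point and $P_k$ is the poset in question. We claim that the map
$P_j\to P_{j-1}$ which forgets the last coordinate is an equivalence.

Condition (\ref{stareq}) survives when a tuple is increased. So if
$X\in P_j$ and if $Y\in P_{j-1}$ lies above the image of $X$, then
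$(Y,X^j)$ belongs to $P_j$, and it is the least lift.

To determine the fiber over $Y$, define a sign vector $A$ by setting
$A_e=T_e$ if $\mu_e=j-1$ and $Y^i_e=0$ for all $i<j$, and $A_e=0$
otherwise. The fiber is $\cL_{\geq A}$. It contains $T$ and hence it
is contractible by Lemma \ref{convexlem}. The claim now follows from
Lemma \ref{liftlem}.
\end{proof}

\subsection{Identifying the stages}
An automorphism of $\cL$ is a signed permutation of $E$ which
preserves $\cL$.

\begin{thm}
\label{mainthm}
For every COM with a chamber and every $k\geq1$ the maps
$$N(\cM^{(k)})^{op}\xrightarrow{\ \lambda\ }N\Sal^{(k)}
\xrightarrow{\ \beta\ }\cE^{(k)}$$
are equivalences. They commute with all automorphisms of $\cL$.
\end{thm}

\begin{proof}
By Lemma \ref{towerlem} and the fiber theorem, $\lambda$ is an
equivalence both as a map to $\cK^{(k)}$ and as a map to
$\Sal^{(k)}$. Hence the inclusion $\Sal^{(k)}\subset\cK^{(k)}$ is an
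equivalence, and we conclude by Proposition \ref{betaprop}. The
definitions of $\lambda$ and $\beta$ involve no choices, which gives
the equivariance.
\end{proof}

\section{Step functions and explicit equivalences}

\subsection{Points of the realization}
\label{steppar}
Consider the point with barycentric coordinates $(t_0,\dots,t_p)$ in
the simplex $(T_0,\dots,T_p)$. We associate to it the function
$f:[0,1]\to\cT$ which takes the values $T_0,\dots,T_p$ on consecutive
intervals of lengths $t_0,\dots,t_p$. Functions which differ at
finitely many points are identified. Each point of a realization is
interior to exactly one non--degenerate simplex. Thus $|\cE^{(k)}|$ is
the set of $\cT$--valued step functions all of whose entries $f_e$
change sign fewer than $k$ times.

If $E$ is finite, there are only finitely many non--degenerate
simplices. The realization is then compact, and so its topology is the
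one induced from $L^1([0,1],\R^E)$.

\subsection{A recognition lemma}
For the rest of this section $\cL$ comes from an arrangement as in
\S\ref{arrpar}. We choose a point $v(T)$ in each chamber. Define
$q:M_k\to\cK^{(k)}$ by
$$q(x_1,\dots,x_k)=\lambda(\sign(x_1),\dots,\sign(x_k))$$
and let $U_\a=q^{-1}(\cK^{(k)}_{\leq\a})$. By local finiteness all
points near $x\in\Omega$ have a sign vector which is greater than or
equal to $\sign(x)$. Hence $U_\a$ is open.

\begin{lem}
\label{reclem}
A continuous map $\phi:|\cE^{(k)}|\to M_k$ with
$\phi(|\cE_\a|)\subset U_\a$ for all $\a$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We first contract $U_\a$ for $\a=(\mu,T)$. Move $x_k$ to $v(T)$ along
a segment, then $x_{k-1}$, and so on. While $x_j$ is moving, condition
(\ref{stareq}) is unaffected if $\mu_e<j-1$. If $\mu_e=j-1$ it is
preserved, because an open half--space is convex. If $\mu_e\geq j$ it
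holds, because $x_{\mu_e+1}=v(T)$ already.

Let $K$ be the set $\cK^{(k)}$ with the topology whose open sets are
the downward closed ones. Its subspaces $K_{\leq\a}$ are contractible
and form a basis. By McCord's theorems \cite{McCord}, a continuous map
to $K$ under which all $K_{\leq\a}$ have contractible preimages is a
weak equivalence. Moreover, the map $m:|\cK^{(k)}|\to K$ which sends
the interior of a chain to its least element is a weak equivalence. In
particular $q:M_k\to K$ is a weak equivalence.

Both $m$ and $q\circ\phi\circ\beta$ send the closed simplex of a chain
with largest element $\a$ into $K_{\leq\a}$. As these subspaces are
contractible, a homotopy between the two maps can be built by
induction over the skeleta. With Proposition \ref{betaprop} it follows
that $\phi$ is a weak equivalence. Its source is a CW complex and its
target is a manifold, so it is a homotopy equivalence.
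\end{proof}

\subsection{The moment map}
For a step function $f$ we set
\begin{equation}
\phi(f)=(x_1,\dots,x_k),\qquad x_j=j\int_0^1v(f(t))\,t^{j-1}\,dt.
\end{equation}
Each $x_j$ is a convex combination of points $v(T)$ and hence lies in
$\Omega$. The map $\phi$ is continuous, since it is so on every
simplex.

\begin{thm}
\label{momentthm}
The map $\phi$ takes values in $M_k$, and $\phi:|\cE^{(k)}|\to M_k$ is
a homotopy equivalence.
\end{thm}

\begin{proof}
We use the classical relation between sign changes and vanishing
moments. Let $f\in|\cE_\a|$, fix $e$ and put $g(t)=a_e(v(f(t)))$. This
function has no zeros, and $a_e(x_j)=j\int_0^1g(t)t^{j-1}dt$. Let
$\tau_1<\dots<\tau_r$ be the points at which $g$ changes sign, so that
$r<k$, and let $s$ be its last sign. Then
$$s\int_0^1g(t)\,(t-\tau_1)\cdots(t-\tau_r)\,dt>0.$$
Consequently either one of $a_e(x_1),\dots,a_e(x_r)$ is non--zero, or
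$a_e(x_{r+1})$ has the sign $s$. This is condition (\ref{stareq}) for
the label of the simplex whose interior contains $f$. That label is at
most $\a$, so $\phi(f)\in U_\a$ and Lemma \ref{reclem} applies.
\end{proof}

\subsection{Coxeter groups}

\begin{thm}
\label{coxthm}
Let $W$ be a Coxeter group of finite rank and let $k\geq1$. Then
$|E^{(k)}W|$ and $M_k(W)$ are $W$--equivariantly homotopy equivalent.
In particular Fiedorowicz's conjecture holds.
\end{thm}

\begin{proof}
Choose the points $v(T)$ to form one $W$--orbit. Then $\phi$ is
equivariant. An element of $W$ which fixes a point $x\in M_k(W)$ fixes
the chamber in $q(x)$ and hence is trivial. So $W$ acts freely and
properly on the manifold $M_k(W)$, which therefore is a free $W$--CW
complex. The same is true of $|E^{(k)}W|$. An equivariant map between
such complexes which is a homotopy equivalence is an equivariant
homotopy equivalence.
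\end{proof}

\begin{rmk}
The simplices of $E^{(2)}W/W$ are the sequences $(w_1,\dots,w_p)$ for
which the length of the product is the sum of the lengths. This is the
nerve of the partial monoid which generates the Artin monoid, and in
this way the case $k=2$ is related to \cite{Dob}.
\end{rmk}

\section{Applications and Outlook}

\begin{assump}
In this section $E$ is finite. We do not assume that $\cL$ comes from
an arrangement.
\end{assump}

\subsection{Circle actions}

\begin{prop}
\label{circleprop}
If $k$ is odd, translation of step functions defines a continuous
action of $\TT=\R/\Z$ on $|\cE^{(k)}|$ with fixed set $\cT$. If $k$ is
even and $\cL$ is an oriented matroid, it defines a continuous action
of $\R/2\Z$.
\end{prop}

\begin{proof}
Extend $f$ to $\R$ by $f(t+1)=(-1)^{k-1}f(t)$. The values are again
chambers. If $f_e$ changes sign $r$ times inside $(0,1)$, then the
number $r'$ of its sign changes in any half--open interval of length
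one is $r$ or $r+1$, and $r'$ has the parity of $k-1$. So $r\leq k-1$
is equivalent to $r'\leq k-1$, and the latter condition is invariant
under translation. Translation is continuous in $L^1$, and the
invariant functions are the constant ones.
\end{proof}

\subsection{Generators for the cohomology}
Let $k\geq2$ and let $\Sigma=\{+,-,0\}^k\setminus\{0\}$. This is the
face poset of the boundary of a cross--polytope, so
$|\Sigma|=S^{k-1}$. Let $\omega_e\in H^{k-1}(\cM^{(k)};\Z)$ be the
pull--back of a generator under $X\mapsto(X^1_e,\dots,X^k_e)$. We
adapt the usual argument by deletion and restriction.

\begin{prop}
\label{cohprop}
The ring $H^*(\cM^{(k)};\Z)$ is generated by the $\omega_e$, and it is
free as an abelian group.
\end{prop}

\begin{proof}
We use induction on $|E|$. For this we also admit COMs in which some
entry vanishes identically, as well as $\cL=\emptyset$. In these cases
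$\cM^{(k)}$ is empty and there is nothing to prove. Otherwise, if $E$
is empty, $\cM^{(k)}$ is a point.

In the remaining case fix $e\in E$. Let $P\subset\cL^k$ be the
preimage of $\cM^{(k)}(\cL\setminus e)$. By Lemmas \ref{liftlem} and
\ref{dellem} the map $P\to\cM^{(k)}(\cL\setminus e)$ is an
equivalence. The poset $P$ is the disjoint union of the upward closed
set $U=\cM^{(k)}(\cL)$ and the downward closed set
$D=\cM^{(k)}(\cL/e)$.

For $X\in D$ the map $U_{>X}\to\Sigma$ given by the entries at $e$ is
an equivalence. Indeed, the preimage of $\Sigma_{\geq s}$ is the
product of the posets $\{Y\in\cL:Y\geq X^i,\ Y_e\geq s_i\}$. For any
chamber $T$, the $i$--th factor contains $X^i\circ T$ or
$X^i\circ(-T)$, and so it is contractible by Lemma \ref{convexlem}.

Every chain in $P$ is a chain in $D$ followed by a chain in $U$.
Hence $|P|$ is the double mapping cylinder of
$|D|\leftarrow R\to|U|$, where
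$$R=\bigcup_{\sigma}|\sigma|\times|U_{>\max\sigma}|$$
and $\sigma$ runs through the chains of $D$. By the previous paragraph
and induction over the skeleta of $|D|$, the map
$R\to|D|\times|\Sigma|$ is a homotopy equivalence. Thus
$H^*(R)=H^*(D)\oplus H^*(D)\,\omega_e$.

By induction $H^*(P)$ and $H^*(D)$ are free and generated by the
$\omega_f$ with $f\neq e$. In particular $H^*(P)\to H^*(D)$ is onto.
It follows that $H^*(D)\oplus H^*(U)\to H^*(R)$ is onto, and the
Mayer--Vietoris sequence reduces to
$$0\to H^*(P)\to H^*(U)\to H^{*-k+1}(D)\to0.$$
Here $a|_U\cdot\omega_e$ maps to $a|_D$ for $a\in H^*(P)$. Both
assertions follow.
\end{proof}

\subsection{The Varchenko--Gelfand filtration}
Let $h_e:\cT\to\Z$ be the function which is $1$ where $T_e=+$ and $0$
elsewhere. Let $F_j\subset\Z^{\cT}$ consist of the integral
polynomials of degree at most $j$ in the $h_e$, see \cite{VG}. For
arrangements the Rees algebra of this filtration is the equivariant
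cohomology of a third complement, by Moseley \cite{Moseley} and
Dorpalen-Barry, Proudfoot and Wang \cite{DPW}. We write
$H^*_\TT(pt;\Z)=\Z[u]$.

\begin{thm}
\label{reesthm}
For every COM on a finite set with a chamber, restriction to the fixed
points is an isomorphism
$$H^*_\TT(|\cE^{(3)}|;\Z)\ \cong\ \bigoplus_{j\geq0}u^jF_j
\ \subset\ \Z^{\cT}[u].$$
\end{thm}

\begin{proof}
By Theorem \ref{mainthm} and Proposition \ref{cohprop}, the cohomology
of $|\cE^{(3)}|$ is free, lies in even degrees and is generated by the
$\omega_e$. So the spectral sequence of the Borel construction
collapses. The equivariant cohomology is a free $\Z[u]$--module, and
as a $\Z[u]$--algebra it is generated by any choice of lifts of the
$\omega_e$. By the localization theorem for compact $\TT$--spaces
\cite{Hsiang}, the kernel of the restriction map is rationally
$u$--torsion. Hence it is zero.

Let $\cL_1=\{+,-,0\}$ be the oriented matroid with one wall. A point
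of $|\cE^{(3)}(\cL_1)|$ is given by the arc of $\R/\Z$ on which the
function is positive. Recording the length and the midpoint of the arc
identifies this space with $S^2$ with its standard rotation, the poles
being the two chambers. On this sphere there is an equivariant class
$\xi$ which lifts a generator of $H^2$, restricts to $u$ at the pole
$+$ and vanishes at the pole $-$.

The map $X\mapsto X_e$ from $\cL$ to $\cL_1$ is compatible with
$\lambda$, $\beta$ and the circle actions. The pull--back of $\xi$ is
therefore a lift of $\pm\omega_e$, and it restricts to $uh_e$. Thus
the image of the restriction map is the ring generated by $u$ and the
$uh_e$, which is $\bigoplus_ju^jF_j$.
\end{proof}

\subsection{Milnor fibrations}
Let $\cL$ be an oriented matroid with a chamber and with $n\geq1$
walls. A function $[0,1]\to\{+,-\}$ with at most one sign change is of
the form $\sign\cos(\pi t-\theta)$ for a unique $\theta\in\R/2\pi\Z$.
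By \S\ref{steppar} this identifies $|\cE^{(2)}|$ with the subspace
$$\Theta=\{\theta\in(\R/2\pi\Z)^E:
(\sign\cos(s-\theta_e))_e\in\cT\text{ for almost all }s\}$$
of the torus. The action of Proposition \ref{circleprop} becomes the
diagonal one.

\begin{thm}
\label{milnorthm}
The space $\Theta$ has the homotopy type of the Salvetti complex of
$\cL$. The map $\theta\mapsto\sum_e\theta_e$ is a locally trivial
fibration of $\Theta$ over the circle, with monodromy the diagonal
rotation by $2\pi/n$.

If $\cL$ comes from linear forms $a_e$ on $\Omega=V$, then the map
$\Arg(z)=(\arg a_e(z))_e$ is a homotopy equivalence from the Milnor
fiber $\{z\in V\otimes\mathbb{C}:\prod_ea_e(z)=1\}$ to the fiber over
$0$, and it commutes with the monodromies.
\end{thm}

\begin{proof}
The first statement is Theorem \ref{mainthm} for $k=2$. The diagonal
rotation by $s/n$ adds $s$ to $\sum_e\theta_e$. This trivializes the
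map over any interval and exhibits the monodromy.

In the linear case we identify $M_2$ with the complexified complement
by $z\mapsto(x_1,x_2)=(\operatorname{Im}z,-\operatorname{Re}z)$. The
value of $a_e$ on the real vector $\operatorname{Re}(e^{-is}z)$ is
$|a_e(z)|\cos(s-\arg a_e(z))$, so $\Arg$ maps $M_2$ to $\Theta$. In
the other direction we set
$$\psi(f)=\int_0^1v(f(t))\,e^{i\pi t}\,dt.$$
Put $g(t)=a_e(v(f(t)))$ and let $(x_1,x_2)$ be the coordinates of
$\psi(f)$. If $g$ has constant sign, then $a_e(x_1)$ has this sign. If
$g$ changes sign at $\tau\in(0,1)$ and has last sign $s$, then
$$s\bigl(\cos(\pi\tau)\,a_e(x_1)+\sin(\pi\tau)\,a_e(x_2)\bigr)
=s\int_0^1g(t)\sin(\pi(t-\tau))\,dt>0.$$
So either $a_e(x_1)\neq0$, or $a_e(x_2)$ has the sign $s$. As in the
proof of Theorem \ref{momentthm}, Lemma \ref{reclem} shows that
$\psi:\Theta\to M_2$ is a homotopy equivalence.

If $f$ corresponds to $\theta=\Arg(z)$, then
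$$\operatorname{Re}\bigl(e^{-i\theta_e}a_e(\psi(f))\bigr)
=\int_0^1g(t)\cos(\pi t-\theta_e)\,dt>0.$$
Hence the segment from $z$ to $\psi(\Arg(z))$ stays in $M_2$, and
$\Arg$ is a homotopy equivalence as well. It is circle equivariant,
and it is a map of fibrations over the circle if $M_2$ is fibered by
$\arg\prod_ea_e$. It therefore restricts to a homotopy equivalence of
the fibers over $0$. The fiber in $M_2$ is the product of the Milnor
fiber with $\R_{>0}$.
\end{proof}

\subsection{Outlook: Complex reflection groups}
All our constructions start from chambers, and so they say nothing
about complex arrangements without a real form. We do not know whether
the universal bundle of a finite complex reflection group has a
comparable filtration whose stages model the complements of the
arrangement in the powers of the reflection representation.

\end{document}
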